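\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in,footskip=0.25in]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}

\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[A short proof of the Doran--Harder theorem]{A short proof of the Doran--Harder theorem on toric degenerations and Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J33 (primary), 14M25, 14D06 (secondary)}

\begin{abstract}
Doran and Harder showed that an amenable collection of vectors gives both a toric degeneration of a complete intersection in a toric variety and a Laurent polynomial form of its Givental Landau--Ginzburg model, and that the Newton polytope of this polynomial is the convex hull of the ray generators of the degeneration. We give a short, self-contained proof. The toric limit and its rays are controlled by rounding real numbers up to integers. The Newton polytope is found from an inequality on the positive real points of the mirror.
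\end{abstract}
\maketitle

\section{Introduction}

The mirror of a Fano variety $X$ is expected to be a Landau--Ginzburg model, that is, a variety $X^\vee$ together with a regular function $w$. Torus charts on $X^\vee$ should reflect toric degenerations of $X$. When $w$ becomes a Laurent polynomial in such a chart, one expects $X$ to degenerate to a toric variety whose primitive ray generators have the Newton polytope of that polynomial as their convex hull.

When $X$ is a complete intersection in a toric variety $Y_\Sigma$, Givental \cite{giv} wrote down a pair $(X^\vee,w)$ explicitly. Doran and Harder \cite{dh} found a piece of linear data, an \emph{amenable collection} $V$, which produces a torus chart and a degeneration at the same time. The fan $\Sigma_V$ of the degeneration is the slice of $\Sigma$ by the subspace $M_V$ orthogonal to $V$. Our purpose is to simplify the proof of their main theorem.

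\begin{theorem}[Theorem \ref{thm:main}; Theorem 2.20 of \cite{dh}]
Let $X\subseteq Y_\Sigma$ be a complete intersection attached to a $\QQ$-nef partition with divisors $D_1,\dots,D_{k+1}$, and let $V$ be an amenable collection. Suppose that $D_{k+1}$ is Cartier, or that $D_1,\dots,D_k$ are Cartier. Then $X$ degenerates to the toric variety $X_{\Sigma_V}$. The Givental model of $X$, with general coefficients, is birational to a torus on which $w$ is a Laurent polynomial, and its Newton polytope is the convex hull of the primitive ray generators of $\Sigma_V$.
\end{theorem}

The word ``general'' only excludes cancellation between terms, and all positive real coefficients are general. This assumption is tacit in \cite{dh}, and the statement is false without it (Example \ref{ex:coeff}).

For smooth Fano complete intersections of Cartier divisors in weighted projective spaces, the Laurent polynomials are due to Przyjalkowski \cite{prz} and the degenerations to Ilten, Lewis and Przyjalkowski \cite{ilp}; see \cite{ps} for recent progress on the weighted case. Coates, Kasprzyk and Prince applied Przyjalkowski's substitution in other toric varieties \cite{ckp}. They later reversed the process, starting from a polytope with a scaffolding and building an ambient toric variety, and they matched amenable collections with scaffoldings whose shape is a tower of projective bundles (Theorem 5.5 and Proposition 12.2 of \cite{li}). Prince \cite{prince} wrote the chart given by an amenable collection as a composite of mutations. As far as we know, the argument of \cite{dh} has remained the only proof of the theorem in the generality above.

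That argument has three main ingredients: the Fischer--Shapiro theory of mixed dominating matrices \cite{fs}, a recursive construction of a lattice point on each ray of $\Sigma_V$, and an inductive description of every monomial of the Laurent polynomial. We need none of them. Let $\varphi$ be the support function of $D_{k+1}$. Apart from a short computation with binomials, the proof rests on two observations.
\begin{enumerate}
\item On each ray generator of $\Sigma$, at most one member of $V$ is negative, and its value is then $-1$. Hence real solutions of the relevant linear inequalities can be rounded up to integral ones. This one fact identifies the limit with the normal variety $X_{\Sigma_V}$, and also shows that $\varphi\le 1$ on its ray generators.
\item At a positive real point of $X^\vee$, each term of a defining equation is at most $1$ and each term of $w$ is at most $w$. With all coefficients equal to $1$, multiplying these bounds gives $z^m\le w^{\varphi(m)}$. This forces the Newton polytope to contain every $m\in M_V$ with $\varphi(m)=1$.
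\end{enumerate}
The tools themselves are old. Rounding of this kind is known in integer programming from work of Chandrasekaran \cite{chan}; see also \cite{ch}. Reading a Newton polytope from growth on the positive orthant is the usual tropical limit \cite{viro}. The contribution here is their application to this theorem. From \cite{dh} we keep the constructions and the easier of the two inclusions of polytopes.

\subsection{Organization}
Section \ref{sect:general} contains the whole proof. Section \ref{sect:further} treats the Gorenstein case, examines the hypotheses, and compares the argument with the original one step by step.

\section{General results}
\label{sect:general}

We work over $\CC$ and mostly follow the notation of \cite{dh}. The standard toric geometry that we use can be found in \cite{cls}.

\subsection{Toric background and notation}
\label{sect:facts}

Let $M$ and $N$ be dual lattices of rank $n$. We view elements of $N_\RR$ as linear functions on $M_\RR$. Let $\Sigma$ be a complete fan in $M_\RR$ with toric variety $Y=Y_\Sigma$. Write $\Sigma[1]$ and $C[1]$ for the sets of primitive ray generators of $\Sigma$ and of a cone $C$, and $D_\rho$ for the divisor of $\rho\in\Sigma[1]$.

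Embed $N$ in $\ZZ^{\Sigma[1]}$ by $u\mapsto(\langle u,\rho\rangle)_\rho$. The Cox ring $S=\CC[x_\rho:\rho\in\Sigma[1]]$ is graded by the class group $\ZZ^{\Sigma[1]}/N$. Inverting the $x_\rho$ with $\rho\notin C[1]$ and taking the part of degree zero gives the ring $\CC[C^\vee\cap N]$ of the affine chart of $C$. The same operation turns a homogeneous ideal into a subscheme of $Y$. This subscheme is called a \emph{complete intersection} if the ideal is generated by a homogeneous regular sequence.

Two complete intersections of the same degrees, defined by $(F_i)_{i\le k}$ and $(b_i)_{i\le k}$, are joined by the family
\begin{equation}
\label{eq:pencil}
tF_i+(1-t)b_i=0,\qquad 1\le i\le k,
\end{equation}
which is flat over an open subset of $\mathbb{A}^1$ containing $0$ and $1$. We recall why. Completeness gives a relation $\sum d_\rho\rho=0$ with positive integers $d_\rho$, so homogeneous polynomials are weighted homogeneous for the positive weights $d_\rho$. Thus $k$ of them form a regular sequence exactly when their zero set in $\Spec S$ has codimension $k$, and this is an open condition on $t$. A family cut out by a fibrewise regular sequence is flat (\cite{mat}, Corollary to Theorem 22.5). Flatness is preserved by localizing and by passing to the summand of degree zero.

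\subsection{Amenable collections and rounding}

\begin{defn}
A \emph{$\QQ$-nef partition} is a partition of $\Sigma[1]$ into nonempty sets $E_1,\dots,E_{k+1}$ such that each $D_i=\sum_{\rho\in E_i}D_\rho$ is $\QQ$-Cartier and nef. A complete intersection $X$ is \emph{attached} to the partition if it is defined by a regular sequence $F_1,\dots,F_k$ with $\deg F_i=[D_i]$.
\end{defn}

We fix such data, with $k<n$ so that $X$ has positive dimension. Let $\varphi:M_\RR\to\RR_{\ge0}$ be the function that is linear on the cones of $\Sigma$, equal to $1$ on $E_{k+1}$, and equal to $0$ on the other $E_i$. Since $D_{k+1}$ is nef, $\varphi$ is convex, so $\varphi(m+m')\le\varphi(m)+\varphi(m')$. If $D_{k+1}$ is Cartier, then $\varphi(M)\subseteq\ZZ$.

\begin{defn}[\cite{dh}]
A collection $V=\{v_1,\dots,v_k\}\subseteq N$ is \emph{amenable} if, for all $\rho\in E_j$,
$$
\langle v_i,\rho\rangle=0\ \text{ if } j<i,\qquad
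\langle v_i,\rho\rangle=-1\ \text{ if } j=i,\qquad
\langle v_i,\rho\rangle\ge0\ \text{ if } j>i.
$$
For such a collection we put
$$
L=\textstyle\sum_i\ZZ v_i,\qquad M_V=L^\perp\subseteq M_\RR,\qquad
\Sigma_V=\{C\cap M_V: C\in\Sigma\},
$$
and $\Delta_V=\{m\in M_V:\varphi(m)\le1\}$.
\end{defn}

Choose one $\rho_j\in E_j$ for each $j\le k$. The matrix $(\langle v_i,\rho_j\rangle)$ is triangular with diagonal entries $-1$, hence invertible over $\ZZ$. It follows that $\ZZ^{\Sigma[1]}/L$ is free of rank $|\Sigma[1]|-k$, and that there are $e_1,\dots,e_k\in M$ with $\langle v_i,e_j\rangle=\delta_{ij}$. Therefore
\begin{equation}
\label{eq:split}
M=(M\cap M_V)\oplus\ZZ e_1\oplus\dots\oplus\ZZ e_k,
\end{equation}
and $N/L$ is the lattice dual to $M\cap M_V$. Let $X_{\Sigma_V}$ be the normal toric variety defined by the complete fan $\Sigma_V$ and the lattice $M\cap M_V$.

\begin{lemma}
\label{lem:round}
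Let $C\in\Sigma$, $u\in N$ and $c\in\RR$. If $u\ge c\varphi$ on $C\cap M_V$, then some $u'\in u+L$ satisfies $u'\ge\lceil c\rceil\varphi$ on $C$.
\end{lemma}

\begin{proof}
The function $\varphi$ is linear on $C$, and the dual of the cone $C\cap M_V$ in $N_\RR$ is $C^\vee+L_\RR$. So there are real numbers $t_i$ with $u+\sum t_iv_i\ge c\varphi$ on $C$. Put $u'=u+\sum\lceil t_i\rceil v_i$. For $\rho\in C[1]$ we have
$$
\langle u',\rho\rangle\ \ge\ c\,\varphi(\rho)+\sum_i(\lceil t_i\rceil-t_i)\langle v_i,\rho\rangle .
$$
By amenability, the right side is at least $c$ if $\rho\in E_{k+1}$, and greater than $-1$ otherwise. The left side is an integer, so it is at least $\lceil c\rceil\varphi(\rho)$ in both cases.
\end{proof}

\subsection{Toric degenerations}

Consider the binomials
$$
b_i=\prod_{\rho\in E_i}x_\rho-\prod_{\rho\notin E_i}x_\rho^{\langle v_i,\rho\rangle}
=(1-x^{v_i})\prod_{\rho\in E_i}x_\rho,\qquad 1\le i\le k .
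$$
Each $b_i$ is an element of $S$ of degree $[D_i]$.

\begin{proposition}
\label{prop:degen}
The binomials $b_1,\dots,b_k$ form a regular sequence, and the subscheme of $Y$ that they define is $X_{\Sigma_V}$. Hence \eqref{eq:pencil} is a flat degeneration $X\rightsquigarrow X_{\Sigma_V}$.
\end{proposition}

\begin{proof}
The kernel $I$ of $S\to\CC[\ZZ^{\Sigma[1]}/L]$ is a prime ideal of codimension $k$ containing the $b_i$. It is spanned by the differences $x^\alpha-x^\beta$ of monomials of $S$ with $\beta-\alpha=\sum t_jv_j\in L$. We show by induction on $\sum|t_j|$ that these lie in $(b_1,\dots,b_k)$. Let $i$ be the first index with $t_i\ne0$. After exchanging $\alpha$ and $\beta$ if necessary, $t_i>0$. For $\rho\in E_i$, amenability gives $\alpha_\rho=\beta_\rho+t_i\ge1$. So $x^{\alpha+v_i}$ is a monomial of $S$ congruent to $x^\alpha$ modulo $b_i$, and the inductive hypothesis applies to $x^{\alpha+v_i}-x^\beta$. Thus $I=(b_1,\dots,b_k)$, and the sequence is regular.

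By the definition of $I$, the coordinate ring of the subscheme in the chart of $C$ is the image of $\CC[C^\vee\cap N]$ in $\CC[N/L]$. By Lemma \ref{lem:round} with $c=0$, this image is spanned by all classes in $N/L$ that are nonnegative on $C\cap M_V$. It is therefore the ring of the chart of $C\cap M_V$ in $X_{\Sigma_V}$. So the toric morphism $X_{\Sigma_V}\to Y$ is an isomorphism onto the subscheme.
\end{proof}

\subsection{Laurent polynomials}
\label{sect:laurent}

Write $z^m$ for the monomials of $\CC[M]$, choose coefficients $a_\rho\in\CC^\times$, and set $g_i=\sum_{\rho\in E_i}a_\rho z^\rho$. The \emph{Givental Landau--Ginzburg model} of $X$ is
$$
X^\vee=\{g_1=\dots=g_k=1\}\subseteq\Spec\CC[M],\qquad w=g_{k+1}.
$$

We recall the torus chart of \cite{dh}. Let $R=\CC[M\cap M_V]$ and $y_i=z^{e_i}$. By \eqref{eq:split} we have $\CC[M]=R[y_1^{\pm1},\dots,y_k^{\pm1}]$, and the exponent of $y_i$ in $z^m$ is $\langle v_i,m\rangle$. Amenability says that
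$$
y_ig_i\in R[y_1,\dots,y_{i-1}]\quad(i\le k),\qquad w\in R[y_1,\dots,y_k].
$$
The equations of $X^\vee$, written as $y_i=y_ig_i$, can thus be solved one after another, giving $y_i=h_i\in R$. Put $f=w(h_1,\dots,h_k)\in R$.

The coefficients of $h_1,\dots,h_k$ and $f$ are polynomials in the $a_\rho$ with nonnegative integer coefficients. We call $(a_\rho)$ \emph{general} if none of these polynomials vanishes at $(a_\rho)$ without vanishing identically. This is a Zariski open condition, and it holds whenever all $a_\rho$ are positive reals. For the choice $a_\rho=t^{\psi(\rho)}$ with $\psi$ integral, which is made in \cite{dh}, it holds at $t=1$ and hence for all but finitely many $t$.

\begin{proposition}
\label{prop:newton}
For general coefficients, setting $y_i=h_i$ defines a birational map $\phi_V$ from $\Spec R\cong(\CC^\times)^{n-k}$ to $X^\vee$ with $\phi_V^*w=f$. The function $\varphi$ is positive on $M_V\setminus\{0\}$, and the Newton polytope $P$ of $f$ equals $\Delta_V$.
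\end{proposition}

\begin{proof}
When all $a_\rho=1$, the $h_i$ and $f$ are nonzero and have positive coefficients. Their supports are the same for every general choice. Hence $X^\vee$ is the graph of $(h_1,\dots,h_k)$ over the dense open set where $h_1\cdots h_k\ne0$. This proves the first claim, and for the rest we may take all $a_\rho=1$.

We obtain $f$ from $w$ by substituting $y_ig_i$ for $y_i$, for $i=k,\dots,1$ in turn. Each step multiplies each monomial by a nonnegative power of $g_i$. Since $\varphi$ is subadditive, equals $1$ on $E_{k+1}$ and vanishes on the other $E_i$, we get $P\subseteq\Delta_V$.

Conversely, let $m\in M_V$. Write $m=\sum c_\rho\rho$ with $c_\rho\ge0$, using only the generators of a cone containing $m$. Then $\sum_{\rho\in E_{k+1}}c_\rho=\varphi(m)$. The map $\phi_V$ takes every positive real point of $\Spec R$ to a positive real point of $X^\vee$, where monomials with real exponents make sense. At such a point, $z^\rho\le g_i=1$ for $\rho\in E_i$ with $i\le k$, and $z^\rho\le w=f$ for $\rho\in E_{k+1}$. Therefore
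\begin{equation}
\label{eq:key}
z^m=\prod_\rho(z^\rho)^{c_\rho}\ \le\ f^{\varphi(m)}.
\end{equation}
Given $u\in N_\RR$ and $s>0$, evaluate \eqref{eq:key} at the point where $z^p=\exp(s\langle u,p\rangle)$ for $p\in M_V$. Taking logarithms, dividing by $s$ and letting $s\to\infty$ gives
$$
\langle u,m\rangle\le\varphi(m)\max_{p\in P}\langle u,p\rangle .
$$
As $u$ is arbitrary, $m\in\varphi(m)P$. In particular $\varphi(m)>0$ for $m\neq0$, so $\Delta_V$ is compact. Its boundary $\{m\in M_V:\varphi(m)=1\}$ lies in $P$, and so $\Delta_V\subseteq P$.
\end{proof}

\subsection{Comparing polytopes}

The Cartier hypotheses have not been used so far. Their only role is to make certain values of $\varphi$ integral.

\begin{proposition}
\label{prop:rays}
Suppose that $D_{k+1}$ is Cartier, or that $D_1,\dots,D_k$ are Cartier. Then $\varphi(r)=1$ for every $r\in\Sigma_V[1]$, and $\Delta_V$ is the convex hull of $\Sigma_V[1]$.
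\end{proposition}

\begin{proof}
Let $C$ be the smallest cone of $\Sigma$ containing $r$, so that $C\cap M_V=\RR_{\ge0}\,r$. We have $\varphi(r)>0$ by Proposition \ref{prop:newton}. Since $r$ is primitive, there is $u\in N$ with $\langle u,r\rangle=1$. Lemma \ref{lem:round} with $c=1/\varphi(r)$ gives
$$
1=\langle u',r\rangle\ge\lceil c\rceil\,\varphi(r)\ge\varphi(r)>0 .
$$
So it suffices to show that $\varphi(r)$ is an integer. This is clear if $D_{k+1}$ is Cartier.

Suppose instead that $D_1,\dots,D_k$ are Cartier. Let $\xi$ be the generic point of the toric divisor of $X_{\Sigma_V}$ corresponding to $r$. The local ring $\mathcal{O}_{Y,\xi}$ has dimension $k+1$. By Proposition \ref{prop:degen}, its quotient by local equations of the $k$ Cartier divisors $\{b_i=0\}$ is the discrete valuation ring $\mathcal{O}_{X_{\Sigma_V},\xi}$. Its maximal ideal is thus generated by $k+1$ elements, so $Y$ is smooth at $\xi$. As $\xi$ lies in the torus orbit of $C$, the set $C[1]$ is part of a basis of $M$. Hence $r$ is an integral combination of $C[1]$, and $\varphi(r)\in\ZZ$.

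Finally, $\varphi$ is linear on each cone of the complete fan $\Sigma_V$ and equals $1$ on its generators. So $\Sigma_V[1]\subseteq\Delta_V$, and every boundary point of $\Delta_V$ is a convex combination of $\Sigma_V[1]$.
\end{proof}

Propositions \ref{prop:degen}, \ref{prop:newton} and \ref{prop:rays} together prove the theorem of Doran and Harder.

\begin{theorem}
\label{thm:main}
Let $X\subseteq Y_\Sigma$ be a complete intersection attached to a $\QQ$-nef partition $E_1,\dots,E_{k+1}$, and let $V$ be an amenable collection. Assume one of the following:
\begin{enumerate}
\item $D_{k+1}$ is Cartier;
\item $D_1,\dots,D_k$ are Cartier.
\end{enumerate}
Then $X$ has a flat degeneration inside $Y_\Sigma$ to the toric variety $X_{\Sigma_V}$, which is the complete intersection $b_1=\dots=b_k=0$. For general coefficients, $\phi_V:(\CC^\times)^{n-k}\dashrightarrow X^\vee$ is birational, and $\phi_V^*w$ is a Laurent polynomial whose Newton polytope is the convex hull of $\Sigma_V[1]$.
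\end{theorem}

\section{Further remarks}
\label{sect:further}

Nothing in this section is needed for Theorem \ref{thm:main}.

\subsection{The Gorenstein case}

The refinement in Theorems 2.15 and 2.21 of \cite{dh}, which underlies the application there to partial flag varieties, follows at once.

\begin{corollary}
If $D_{k+1}$ is Cartier, then $\Delta_V$ is reflexive, and $X_{\Sigma_V}$ is a crepant partial resolution of the Gorenstein toric Fano variety defined by the face fan of $\Delta_V$.
\end{corollary}

\begin{proof}
The lattice polytope $\Delta_V$ is cut out in $M_V$ by the inequalities $u\le1$, where $u\in N$ runs over the linear pieces of $\varphi$. So it is reflexive. Since $\varphi$ is linear on the cones of $\Sigma_V$, this fan refines the face fan. The refinement is crepant because $\varphi=1$ on $\Sigma_V[1]$.
\end{proof}

\subsection{The hypotheses}

Neither the condition on the coefficients nor the Cartier condition can be dropped, even when $X\cong\PP^1$.

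\begin{ex}
\label{ex:coeff}
Let $Y$ be the blow-up of $\PP^2$ at a point, with
$$
E_1=\{(0,1)\},\qquad E_2=\{(1,0),(1,1),(-1,-1)\},\qquad v_1=(1,-1).
$$
Here $D_1$ is a fibre of the ruling and $D_2$ is the pullback of a conic, so both are nef and Cartier. Take $a_{(0,1)}=t$ and all other $a_\rho=1$. Then $X^\vee=\{tz_2=1\}$, and in the coordinate $s=z_1z_2$ we have $f=(1+t)s+s^{-1}$. At $t=-1$ the Newton polytope is a point, although $\Sigma_V[1]=\{\pm1\}$.
\end{ex}

\begin{ex}
Let $Y=\PP(1,1,2)$, with
$$
E_1=\{(0,-1)\},\qquad E_2=\{(2,1),(-1,0)\},\qquad v_1=(0,1).
$$
The divisors $D_1$ and $D_2$ have degrees $1$ and $3$, so neither is Cartier. With all $a_\rho=1$ we find $f=z_1^2+z_1^{-1}$. Its Newton polytope is $\Delta_V=[-1,2]$, while again $\Sigma_V[1]=\{\pm1\}$. The abridged statement in the introduction of \cite{dh} must therefore be read with the hypotheses of their Theorem 2.20.
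\end{ex}

In the most common Fano setting, no condition on the coefficients is needed.

\begin{proposition}
If $\Sigma$ is simplicial and $D_{k+1}$ is ample, then Theorem \ref{thm:main} holds for all $a_\rho\in\CC^\times$.
\end{proposition}

\begin{proof}
Before like terms are collected, each term of $h_i/y_i$ or of $f$ has the form $\prod_\rho(a_\rho z^\rho)^{c_\rho}$ with $c_\rho\ge0$, where $\sum c_\rho\varphi(\rho)$ equals $0$ or $1$ respectively. Let $q=\sum c_\rho\rho$ be its exponent. For every term of $h_i/y_i$, and for every term of $f$ at a vertex of $\Delta_V$, it follows that $\varphi(q)=\sum c_\rho\varphi(\rho)$. Fix a maximal cone $C$ containing $q$. Strict convexity of $\varphi$ forces $(c_\rho)$ to be supported on $C[1]$, which is linearly independent. So $q$ determines $(c_\rho)$, and the coefficient of $z^q$ is a positive multiple of a single monomial in the $a_\rho$. Hence neither the $h_i$ nor the vertex coefficients of $f$ can vanish.
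\end{proof}

\subsection{Relation to \cite{dh}}

We have taken from \cite{dh} the binomials $b_i$, the polytope $\Delta_V$, the splitting \eqref{eq:split}, the chart $\phi_V$, and the use of subadditivity to get $P\subseteq\Delta_V$. The other steps are replaced as follows.
\begin{enumerate}
\item Propositions 2.6--2.8 of \cite{dh} obtain the regular sequence from the criterion of \cite{fs}, and identify the limit by a computation on the open torus. Proposition \ref{prop:degen} proves the case of that criterion which is needed, by the familiar method of joining two monomials through a chain of moves (compare Chapters 4 and 5 of \cite{stu}). Rounding then identifies the limit as a scheme on every chart, so its normality is proved as well.
\item Lemma 2.11 and Propositions 2.12 and 2.13 of \cite{dh} study how a cone meets the sets $E_i$, build a lattice point on each ray, and test it for primitivity. We start from the primitive generator and use the rounding lemma a second time. This also explains the two alternatives in the theorem. Each makes $D_{k+1}$ Cartier at the generic points of the toric divisors of $X_{\Sigma_V}$, and the proof needs nothing more.
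\item Propositions 2.17 and 2.18 of \cite{dh} determine all exponents of $f$ and find the constructed lattice points among them. Both are replaced by the inequality \eqref{eq:key}.
\end{enumerate}

\end{document}
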